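\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\lev}{\mathrm{level}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\promote}{\texttt{promote}}
\newcommand{\retire}{\texttt{retire}}
\newcommand{\reset}{\texttt{reset}}

\title{Tight Deterministic Bounds for Online Balanced Repartitioning with Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online balanced repartitioning, $n=k\ell$ vertices are placed on $\ell$ servers of capacity $k$, and requests between pairs of vertices arrive online. An algorithm pays for each request whose endpoints are on different servers, and for each migration of a vertex. With augmentation $\beta$, the online algorithm may put $\beta k$ vertices on a server, while the offline optimum may put only $k$. The best known deterministic competitive ratios are $O(k\log k)$ for $\beta=2+\epsilon$ and $O(k\ell\log k)$ for $\beta=1+\epsilon$, and there is a lower bound of $k$. The gap between $k$ and $O(k\log k)$ goes back to the introduction of the problem in 2016.

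We close both gaps. For every fixed $\epsilon>0$ we give a deterministic $O(k)$-competitive algorithm with augmentation $2+\epsilon$, and a deterministic $O(k\ell)$-competitive algorithm with augmentation $1+\epsilon$. We complement the latter with a lower bound of $\Omega(k\ell)$ for every fixed augmentation below $2$. In particular, the deterministic competitive ratio of online bisection with augmentation $1+\epsilon<2$ is $\Theta(n)$. The algorithms have features in common with a scheme of filtering and promotion that was developed for vertex recoloring.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
Two processes in a data center communicate cheaply if they share a server. An operator can migrate processes so as to bring frequent partners together, but migration has a price and servers have limited room. Avin et al.~\cite{ABLPS} formalized this as \emph{online balanced repartitioning}, also known as dynamic balanced graph partitioning. There are $n=k\ell$ vertices (processes) and $\ell$ servers of capacity $k$. Requests, which are pairs of vertices, arrive online. A request costs $1$ if its endpoints are on different servers, and migrating a vertex costs $\alpha\ge1$. The online algorithm is compared with an offline algorithm that may also migrate vertices. It has \emph{augmentation} $\beta$ if its own servers have capacity $\beta k$.

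Avin et al.\ proved that no deterministic algorithm has ratio below $k$, unless all vertices fit on one server. They also gave an $O(k\log k)$-competitive algorithm with augmentation $2+\epsilon$. Rajaraman and Wasim~\cite{RW22} obtained ratio $O(k\ell\log k)$ with augmentation $1+\epsilon$.

The logarithm has the same origin in both bounds. The algorithms keep components of communicating vertices together, and merge two components by moving the smaller one. A vertex may thus move $\log k$ times before its component is large enough to prove that the optimum has paid anything. At that point the component is dissolved, and the work starts again. This cost cannot be avoided by an algorithm that has to learn the components from scratch~\cite{HNRS,RW22}. We show that it need not be paid repeatedly.

\paragraph{Our results.}
Our main result matches the lower bound of Avin et al. Like the other theorems, it holds for arbitrary request sequences and for every $\alpha\ge1$.

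\begin{theorem}\label{thm:above}
For every $0<\epsilon\le1$ there is a deterministic algorithm for online balanced repartitioning with augmentation $2+\epsilon$ and competitive ratio $O(k/\epsilon^2)$.
\end{theorem}

One additional rule, together with a more careful assignment to servers, handles small augmentation.

\begin{theorem}\label{thm:below}
For every fixed $0<\epsilon\le1$ there is a deterministic algorithm for online balanced repartitioning with augmentation $1+\epsilon$ and competitive ratio $O(k\ell)$.
\end{theorem}

The extra factor $\ell$ is necessary as soon as the augmentation is below $2$.

\begin{theorem}\label{thm:lb}
Let $1\le\beta<2$ and $k\ge4/(2-\beta)$. Every deterministic algorithm with augmentation $\beta$ has competitive ratio at least $(2-\beta)k\ell/16$.
\end{theorem}

Thus, for fixed $\beta$, the optimal deterministic ratio is $\Theta(k)$ if $2<\beta<\ell$, and it is $\Theta(k\ell)$ if $1<\beta<2$ and $k\ge4/(2-\beta)$. For $\ell=2$, the \emph{online bisection} problem, the ratio is $\Theta(n)$ for every fixed $1<\beta<2$. Our constants are large, and we make no claim about running time.

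\paragraph{Our techniques.}
Patt-Shamir, Ros\'en and Umboh~\cite{PRU} face the same logarithm in the online recoloring of bipartite graphs, and reduce it by using extra colors. Their scheme has three elements. Each edge is tested, and is passed to a base algorithm only if that algorithm remains cheap on it. The remaining \emph{excess} edges are controlled by means of large, pairwise disjoint \emph{witness sets}. Finally, vertices are \emph{promoted} through a hierarchy of levels, each with its own colors, whose contributions form a geometric series. Our algorithms have loose analogues of these elements, for which we borrow their terminology. Their count of excess edges, however, needs the input graph to have small bonds, and our requests are arbitrary. We use a different test and a different count.

Our base algorithm lets a color spread along requests, always from higher priority to lower. A color that reaches $s$ vertices costs $O(s)$ migrations, with no logarithm. There are two difficulties. A color that is discarded while still small proves nothing about the optimum. Moreover, a single offline migration can invalidate what was learned from all the colors that reached the migrated vertex.

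For the first difficulty, we give each vertex a \emph{profile}, a probability vector that outlives the colors. A request is excess if it would spread a color to a distant profile. In that case we average two distant profiles that are joined by a chain of requests, and discard the color. This raises a bounded concave potential, as in the cut-matching game~\cite{KRV,KKOV}. The potential is chosen so that a color of size $s$ gains an amount proportional to $\sqrt{s/k}$, although $s/k$ would suffice to pay for it.

We spend this slack on the second difficulty. It lets us give small colors both a small radius and a small weight in the averaging. A vertex that lies in many colors of one level is close to many disjoint witness sets, and so it qualifies for the next level. This is akin to ball growing~\cite{AP}. Each vertex therefore lies in $O(1)$ colors per level, and these colors have constant total weight.

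\paragraph{Related work.}
Forner, R\"acke and Schmid~\cite{FRS} attain the ratio $O(k\log k)$ in polynomial time. For bisection with augmentation $1+\epsilon$, the bound of~\cite{RW22} is $O(n\log n)$, and the recent papers~\cite{BBET,BS} list it as the best known. Without augmentation, Pacut, Parham and Schmid~\cite{PPS} prove a deterministic lower bound of $\Omega(k\ell)$, and Bienkowski and Schmid~\cite{BS} give a randomized $\tilde O(n^{7/4})$-competitive algorithm for bisection.

Better ratios are known for restricted inputs. In the learning model, all requests are consistent with one balanced partition. Henzinger et al.~\cite{HNRS} show that with augmentation $1+\epsilon$ its ratio is $\Theta(\ell\log k)$ for deterministic algorithms and $\Theta(\log\ell+\log k)$ for randomized ones. If all requests are edges of a fixed cycle, R\"acke, Schmid and Zabrodin~\cite{RSZ} obtain a polylogarithmic randomized ratio with augmentation $2+\epsilon$; see~\cite{BBET} for two servers. Vertex recoloring, in which a request asks to separate its endpoints, was introduced by Azar et al.~\cite{AMPT}.

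The packing step in Section~\ref{sec:below} uses the sensitivity of a configuration integer program, an idea we take from~\cite{SSS,HNRS,RW22}. Our lower bound applies the averaging argument of~\cite{ABLPS} to a union of paths and cycles. Components that cannot be packed are also the source of the factor $\ell$ in~\cite{PPS,HNRS}.

\paragraph{Paper organization.}
Section~\ref{sec:prel} defines the model and the profiles. Theorem~\ref{thm:above} is proved in Section~\ref{sec:above}, Theorem~\ref{thm:below} in Section~\ref{sec:below}, and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}. Section~\ref{sec:conc} lists some remaining questions.

\section{Problem Statement and Notation}\label{sec:prel}

\paragraph{Problem statement.}
Let $k,\ell\ge2$, let $V$ be a set of $n=k\ell$ vertices, and let $\alpha\ge1$. A \emph{placement} maps $V$ to the $\ell$ servers, and the \emph{load} of a server is the number of vertices mapped to it. A placement is \emph{exact} if all loads equal $k$. The input consists of an exact initial placement and a sequence of requests, each a pair of distinct vertices. A request costs $1$ if the current placement separates its endpoints, and $0$ otherwise. Between requests the placement may be changed, at cost $\alpha$ per migrated vertex.

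We write $\Opt$ for the least offline cost using exact placements. An online algorithm with augmentation $\beta$ uses placements whose loads are at most $\beta k$. As in~\cite{ABLPS}, it has competitive ratio $r$ if its cost is at most $r\cdot\Opt$ plus a term that is independent of the request sequence. Some papers let the online algorithm migrate after seeing a request and before paying for it. Our algorithms do not use this option, and our lower bounds allow it.

Our algorithms first maintain a \emph{labeling}, which gives each vertex a label from an unlimited supply. Initially all labels are distinct. A \emph{class} is the set of vertices with a given label. A request is \emph{split} if its endpoints have different labels when it arrives. A \emph{label change} is a change of the label of one vertex between consecutive requests. With augmentation above $2$, it is easy to turn labelings into placements.

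\begin{lemma}\label{lem:greedy}
Let $0<\delta\le1$. Suppose that an online labeling has classes of size at most $(1+\delta)k$ and makes $M$ label changes. Then one can keep each class on a single server, online, with augmentation $2+2\delta$ and $O(M/\delta)$ migrations.
\end{lemma}
\begin{proof}
Assign each label to a server. The initial labels follow the initial placement, and a new label is assigned arbitrarily. A vertex that changes its label moves to the server of the new label.

Let the \emph{overflow} of a server be the amount, if any, by which its load exceeds $(2+\delta)k$. Suppose that after the label changes of a step, a server has overflow $x>\delta k$. Move its classes one at a time, each to a server of load at most $k$, until its overflow is zero. A target always exists because the average load is $k$, and it acquires no overflow. This moves at most $x+2k\le(1+2/\delta)x$ vertices and lowers the total overflow by $x$. A label change raises the total overflow by at most $1$, and the bound follows.
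\end{proof}

\paragraph{Additional notation.}
We write $x_+=\max(x,0)$, and fix the following parameters.
\begin{itemize}
\item $a=\lceil\alpha\rceil$, \ $t=2^{-12}/k$, \ and $K=2^{22}$.
\item $L$ is the integer with $K^L\le k<K^{L+1}$. The \emph{levels} are $0,\ldots,L$.
\item The radii are $\rho_i=\frac18\cdot32^{\,i-L-1}$ for $0\le i\le L+1$.
\item The weights are $\mu_i=2^{\,i-L}/(8Ka)$ for $0\le i\le L$.
\end{itemize}
Hidden constants are absolute, except that those in $O_\delta(\cdot)$ may depend on $\delta$.

\paragraph{Profiles.}
Fix a countably infinite set of \emph{tags}. We compare distributions over tags after collecting their very small entries into a single coordinate.

\begin{definition}
A \textbf{profile} is a finitely supported probability vector $p$ on the tags. Its \textbf{thin mass} is $\theta(p)=\sum_w\min(p(w),t)$. Let $\hat p$ be the probability vector with $\hat p(w)=(p(w)-t)_+$ for each tag $w$, and with one more coordinate $\hat p(\bot)=\theta(p)$. The \textbf{distance} between two profiles is
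\[
d(p,q)=\tfrac12\|\hat p-\hat q\|_1=\big(\theta(p)-\theta(q)\big)_++\sum_w\big(\hat p(w)-\hat q(w)\big)_+ .
\]
\end{definition}

The function $d$ is symmetric and satisfies the triangle inequality. A \emph{share} is a profile $p$ together with a weight $m>0$. We say that it holds \emph{mass} $m\,p(w)$ of tag $w$. A share can be \emph{divided} into two shares with the same profile whose weights sum to $m$. Two shares can be \emph{merged}, by adding their weights and taking the weighted average of their profiles. Both operations preserve the total mass of every tag.

\section{Augmentation Above Two}\label{sec:above}

In this section we construct the following labeling algorithm. Together with Lemma~\ref{lem:greedy}, it yields Theorem~\ref{thm:above}.

\begin{proposition}\label{prop:label}
For every $0<\delta\le1$, Algorithm $\cS$ maintains a labeling with classes of size at most $(1+\delta)k$. The number $F$ of split requests and the number $M$ of label changes satisfy
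\[F+\alpha M=O(k/\delta)\cdot\Opt+O(\alpha kn).\]
\end{proposition}

\subsection{Algorithm $\cS$: Specification}

Each vertex $v$ owns shares of total weight $1$. One of them is its \emph{free share}, whose profile we denote by $p_v$. The others are \emph{deposits}, which preserve earlier values of $p_v$. Define
\[
B(v,\rho)=\{x\in V: d(p_v,p_x)\le\rho\},\qquad
\lev(v)=\max\{i\le L: |B(v,\rho_i)|\ge K^i\}.
\]
The level is well defined, since $v\in B(v,\rho_0)$.

\begin{definition}
A \textbf{color} $c$ of level $i$ consists of a fixed \textbf{witness set} $W(c)\subseteq V$ and between $1$ and $a$ \textbf{strands}.
\begin{itemize}
\item A strand $S$ is a set of vertices, in which each vertex has an \textbf{anchor} in $S$. The strand has level $i$ and weight $\mu_i$.
\item To add $o$ to $S$ as a \textbf{root} means to make $o$ its own anchor, and to divide a deposit of weight $\mu_i$ off the free share of $o$. The profile of this deposit is denoted $q(S,o)$. All anchors are roots.
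\item A vertex \textbf{has} color $c$ if it belongs to all current strands of $c$.
\end{itemize}
A color is created with $a$ strands, and it \textbf{dies} when its last strand is removed.
\end{definition}

Strands are needed only because a migration costs more than a request. For $\alpha=1$, a color has a single strand.

Colors are ordered by \emph{priority}: a higher level comes first, and within a level an older color comes first. The label of a vertex is the color of highest priority that it has. A vertex that has no color uses a private label. The pseudocode appears in Figure~\ref{fig:alg}.

\begin{figure}[t]
\noindent\fbox{\begin{minipage}{0.97\textwidth}\small
\textbf{Algorithm $\cS$}

\medskip
\textbf{State:} the shares of the vertices and the living colors. Initially there are no colors, and each vertex has a free share of weight $1$, concentrated on a tag of its own.

\medskip
\textbf{Action:} Requests that are not split are ignored. Upon a split request $(u,v)$:
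\begin{enumerate}[a.]
\item Invoke $\promote(u)$ and then $\promote(v)$.
\item Let $c$ be the color of highest priority that $u$ or $v$ has, and let $i$ be its level. Name the endpoints so that $u$ has $c$. If $v$ does not have $c$, choose a strand $S$ of $c$ with $v\notin S$, and let $o$ be the anchor of $u$ in $S$. We say that the request is \emph{used for} $S$.
\begin{itemize}
\item If $d(q(S,o),p_v)\le6\rho_i$, add $v$ to $S$ with anchor $o$.
\item Otherwise invoke $\retire(S,o,v)$. \hfill\textit{// the request is excess}
\end{itemize}
\item While one of the following rules applies, execute the first one that does.
\begin{description}
\item[Rule 1.] If a strand $S$ of some level $i$ contains a vertex $x$ whose anchor $o$ satisfies $d(q(S,o),p_x)>6\rho_i$, invoke $\retire(S,o,x)$.
\item[Rule 2.] If $\theta(p_x)>1/8$ for some vertex $x$, invoke $\reset(x)$.
\item[Rule 3.] If $|B(x,\rho_{L+1})|>(1+\delta)k$ for some vertex $x$, reset all vertices of this ball.
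\end{description}
\end{enumerate}

\textbf{Procedure} $\promote(x)$:
\begin{enumerate}
\item Let $i=\lev(x)$. If $x$ has a color of level at least $i$, return.
\item If $B(x,\rho_i)$ meets $W(c)$ for some living color $c$ of level $i$, choose one such $c$, and add $x$ as a root to each strand of $c$ that does not contain $x$.
\item Otherwise create a color $c$ of level $i$ with $W(c)=B(x,\rho_i)$, and add every vertex of $W(c)$ as a root to each of its $a$ strands.
\end{enumerate}

\textbf{Procedure} $\retire(S,o,x)$, where $S$ has level $i$:
\begin{enumerate}
\item Divide a share of weight $\mu_i$ off the free share of $x$.
\item Give both this share and the deposit of $o$ for $S$ the profile $(q(S,o)+p_x)/2$.
\item Merge this share, and every deposit for $S$, into the free share of its owner. Remove $S$.
\end{enumerate}

\textbf{Procedure} $\reset(x)$: Replace $p_x$ by the unit vector of a new tag. No weight and no deposit changes.
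\end{minipage}}
\caption{The labeling algorithm.}\label{fig:alg}
\end{figure}

\subsection{Analysis}

We first establish the structure of the colors. We then bound the cost in terms of the number of resets, and finally bound the number of resets in terms of $\Opt$.

\begin{lemma}\label{lem:stop}
Step~c terminates.
\end{lemma}
\begin{proof}
Step~c creates no strands, so Rule~1 is executed finitely often. Consider a stretch of the loop in which Rule~1 is not executed, and call a vertex \emph{fresh} if it has been reset during the stretch. The profile of a fresh vertex has thin mass $t$, and its distance from the profile of any other share is at least $1-t$. Hence Rules~2 and~3 reset only vertices that are not fresh, and the stretch is finite.
\end{proof}

So no rule applies when a request arrives. Call a state \emph{narrow} if Rule~1 does not apply. Vertices are added to strands only in Steps~a and~b. Additions change no profile and preserve narrowness. Therefore no rule applies immediately before or after an addition.

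By the choice in $\promote$, the living colors of level $i$ have pairwise disjoint witness sets, each of size at least $K^i$. This is the basis of the next lemma.

\begin{lemma}\label{lem:structure}
\begin{enumerate}[(i)]
\item In a narrow state, if $x$ and $y$ belong to strands of the same color of level $i$, then $d(p_x,p_y)\le28\rho_i$.
\item A strand of level $i$ always has fewer than $2K^{i+1}$ vertices.
\item The strands that contain a given vertex always have total weight at most $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $z$ be the profile of the vertex that created the color $c$, at the time of creation. A vertex $y\in W(c)$ is a root of every strand of $c$, and its deposits are within distance $\rho_i$ of $z$. So $d(z,p_y)\le7\rho_i$ in every narrow state. A root that is added later is added in a narrow state, within distance $\rho_i$ of a vertex of $W(c)$. Thus all deposits for strands of $c$ are within $8\rho_i$ of $z$. In a narrow state, every vertex of these strands is then within $14\rho_i$ of $z$.

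(ii), (iii) Suppose that $y$ is added to a strand of level $i$. We claim that there is a vertex $x$ with $\lev(x)\le i$ and $y\in B(x,\rho_i)$. If the addition is made by $\promote(x)$, this is clear. In Step~b take $x=y=v$. After Step~a, $v$ has a color of level at least $\lev(v)$, and the color $c$ has higher priority than this color.

Next,
\begin{equation}\label{eq:ball}
|B(x,\rho_{i+1})|<2K^{i+1}.
\end{equation}
For $i<L$ this follows from $\lev(x)\le i$. For $i=L$ it holds because Rule~3 does not apply and $(1+\delta)k<2K^{L+1}$.

Consider the state just after the addition. Take any color of level $i$ that has $y$ in one of its strands. By (i), all its strands, and hence its witness set, lie in $B(x,29\rho_i)\subseteq B(x,\rho_{i+1})$. With \eqref{eq:ball}, this proves (ii). Since the witness sets are disjoint and have size at least $K^i$, there are at most $2K$ such colors. This number grows only when $y$ is added to a strand of level $i$, so the bound holds at all times. The strands that contain $y$ therefore have total weight at most $\sum_{i=0}^L2Ka\mu_i\le1/2$.
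\end{proof}

By (iii), the deposits of a vertex weigh at most $1/2$, and its free share weighs at least $1/2$. In particular, all the divisions in the pseudocode are possible. The total mass of a tag is at most $1$ when the tag is created, and it never increases. Consequently, outside the procedures,
\begin{equation}\label{eq:column}
\sum_{v\in V}p_v(w)\le2\qquad\text{for every tag $w$.}
\end{equation}

We now turn to the potential. For a profile $p$, define
\[
\Psi(p)=g(\theta(p))+\sum_w\varphi(p(w)),\qquad\text{where}\quad
g(y)=y-\frac{y^2}2,\quad \varphi(x)=\sqrt{t(x+t)}-t .
\]
The functions $\theta$ and $\varphi$ are concave, and $g$ is concave and nondecreasing on $[0,1]$. So each term of $\Psi$ is concave in $p$. Since $0\le g\le1/2$ on $[0,1]$ and $0\le\varphi(x)\le x/2$, we have $0\le\Psi\le1$.

\begin{lemma}\label{lem:gain}
Let $q$ be the profile of a deposit for a strand of level $i$, as it was made. If $p$ is a profile with $d(q,p)>6\rho_i$, then
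\[
2\Psi\Big(\frac{q+p}2\Big)-\Psi(q)-\Psi(p)\ \ge\ \frac{\rho_i^2\sqrt{tK^i}}{128}.
\]
\end{lemma}
\begin{proof}
Write $\rho=\rho_i$ and $s=K^i$, and note that $ts\le1$. We first show that $q$ has little mass in large entries. When the deposit was made, there was a set $X$ of at least $s$ vertices whose profiles were within $2\rho$ of $q$, namely the ball examined by $\promote$. Let $f$ be the average of the vectors $\hat p_x$, $x\in X$, at that time. By \eqref{eq:column}, $f(w)\le2/s$ for every tag $w$. Let $H$ be the set of tags with $\hat q(w)>4/s$. Then
\[
\frac12\sum_{w\in H}\hat q(w)\le\sum_{w\in H}\big(\hat q(w)-f(w)\big)\le2\rho .
\]
So the tags in $H$ contribute at most $4\rho$ to $d(q,p)$. Let $J$ be the set of tags $w\notin H$ with $\hat q(w)>\hat p(w)$. Since $d(q,p)>6\rho$, one of the two cases below occurs. By concavity, every term of $\Psi$ contributes a nonnegative amount to the left-hand side of the lemma, so we may select the terms that we need.

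\emph{Case 1: $\theta(q)-\theta(p)>\rho$.} We have $\theta((q+p)/2)\ge(\theta(q)+\theta(p))/2$. Hence the term $g(\theta(\cdot))$ contributes at least $(\theta(q)-\theta(p))^2/4>\rho^2/4$, which suffices.

\emph{Case 2: $\sum_{w\in J}(\hat q(w)-\hat p(w))>\rho$.} For $w\in J$ we have $t<q(w)\le4/s+t\le8/s$. Also, $\Delta_w=q(w)-p(w)$ is at least $\hat q(w)-\hat p(w)$. For $0\le x\le q(w)$,
\[
-\varphi''(x)=\frac{\sqrt t}{4(x+t)^{3/2}}\ge\frac{\sqrt t}{4(2q(w))^{3/2}}\ge\frac{\sqrt{ts}}{32\,q(w)} .
\]
If $-\varphi''\ge\kappa$ on $[x,y]$, then $2\varphi(\frac{x+y}2)-\varphi(x)-\varphi(y)\ge\kappa(y-x)^2/4$. By this and the Cauchy--Schwarz inequality, the tags in $J$ contribute at least
\[
\frac{\sqrt{ts}}{128}\sum_{w\in J}\frac{\Delta_w^2}{q(w)}
\ge\frac{\sqrt{ts}}{128}\cdot\frac{\big(\sum_{w\in J}\Delta_w\big)^2}{\sum_{w\in J}q(w)}
\ge\frac{\rho^2\sqrt{ts}}{128}.\qedhere
\]
\end{proof}

Let $R$ denote the number of invocations of $\reset$ on the given input.

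\begin{lemma}\label{lem:cost}
$F+\alpha M=O(\alpha k(n+R))$.
\end{lemma}
\begin{proof}
Let $Z$ be the sum of $K^i$ over all colors ever created, where $i$ is the level of the color. We first show that $F+\alpha M=O(\alpha Z)$.

Every split request causes an addition to a strand or a retirement. Indeed, if Step~a adds nothing, then the labels of $u$ and $v$ still differ in Step~b. Since $c$ is the label of $u$, the vertex $v$ does not have $c$, and Step~b acts. Vertices never leave a strand, so Lemma~\ref{lem:structure}(ii) gives $F\le2KaZ$.

A label changes only when its vertex gains or loses a color. While a color $c$ is alive, the set of vertices that have it can only grow, and this set is contained in every current strand of $c$. Thus fewer than $2K^{i+1}$ vertices ever have $c$, and each of them gains and loses it at most once. Hence $M\le4KZ$.

It remains to show that $Z=O(k(n+R))$. The colors that are alive at the end contribute at most $n$ per level, because their witness sets are disjoint. Their total contribution is at most $n(L+1)\le nk$.

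For the dead colors, let $\Phi$ be the sum of $m\Psi(p)$ over all shares, where $m$ is the weight and $p$ is the profile of the share. Then $0\le\Phi\le n$. Dividing a share does not change $\Phi$, merging does not decrease it, and a reset decreases it by at most $1$. Every invocation $\retire(S,o,x)$ at level $i$ has $d(q(S,o),p_x)>6\rho_i$. By Lemma~\ref{lem:gain}, it raises $\Phi$ by at least $\mu_i\rho_i^2\sqrt{tK^i}/128$. With $j=L-i$, we have
\[
\mu_i=\frac{2^{-j}}{8Ka},\qquad \rho_i^2=2^{-16-10j},\qquad
\sqrt{tK^i}\ge2^{-6}K^{-(j+1)/2}=2^{-17-11j}.
\]
So the increase is $\Omega(2^{-22j}/a)=\Omega(K^{-j}/a)$. A dead color has gone through $a$ retirements, and $K^{-j}\ge K^i/k$. Hence it has raised $\Phi$ by $\Omega(K^i/k)$. All increases of $\Phi$ sum to at most $n+R$, so the dead colors contribute $O(k(n+R))$ to $Z$.
\end{proof}

So far the analysis has not mentioned the offline algorithm. Now fix an optimal offline solution. While $\cS$ processes a request, the \emph{offline server} of a vertex is its server in the placement with which this solution serves the request. The \emph{home} of a tag is the offline server of the vertex for which the tag was created, at the time of creation.

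For the analysis only, we regard the mass in each share as partly \emph{clean} and partly \emph{dirty}. The mass of a new tag is clean. Dividing, merging and averaging act linearly on both parts. Mass becomes dirty in two ways, and it never becomes clean again.
\begin{itemize}
\item When the offline solution migrates a vertex, all mass owned by that vertex becomes dirty.
\item If $o$ and $x$ have different offline servers during $\retire(S,o,x)$, then all mass in the two averaged shares becomes dirty, just before the averaging.
\end{itemize}
Mass passes from one vertex to another only in the averaging step. The following invariant therefore holds.

\begin{fact}\label{fact:home}
If a vertex owns clean mass of a tag, then its offline server is the home of that tag.
\end{fact}

Let $D$ be the total mass that ever becomes dirty.

\begin{lemma}\label{lem:dirty}
$D\le2\,\Opt/\alpha$.
\end{lemma}
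\begin{proof}
An offline migration directly makes at most one unit of mass dirty. Consider an invocation $\retire(S,o,x)$ at level $i$ in which $o$ and $x$ have different offline servers. It makes at most $2\mu_i$ mass dirty.

By the way anchors are inherited, there is a path from $o$ to $x$ whose edges are requests used for $S$. Both endpoints of each such request have been in $S$ ever since it was processed, unless it is the excess request that causes the retirement. Some edge of the path has endpoints on different offline servers now. Hence the offline solution either paid for this request, or migrated one of its endpoints while that endpoint was in $S$. Charge $2\mu_i$ to this payment or migration.

A request is used for at most one strand, and a strand is retired at most once. So a paid request is charged at most $2\mu_L\le1/\alpha$. By Lemma~\ref{lem:structure}(iii), a migration is charged at most $1$ in total. Altogether, $D$ is at most $1/\alpha$ per paid request plus $2$ per migration.
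\end{proof}

We finish by charging the resets to the dirty mass that they destroy. Call a vertex \emph{spoiled} if more than a quarter of the mass in its free share is dirty. Resetting a spoiled vertex destroys more than $1/8$ of a unit of dirty mass.

\begin{lemma}\label{lem:together}
Suppose that Rule~2 does not apply. If $x$ and $y$ are not spoiled and $d(p_x,p_y)\le1/4$, then they have the same offline server.
\end{lemma}
\begin{proof}
Suppose not, and let $A$ be the set of tags whose home is the offline server of $x$. By Fact~\ref{fact:home}, $p_x(A)\ge3/4$ and $p_y(A)\le1/4$. Since $\theta(p_x)\le1/8$, we get $d(p_x,p_y)\ge\hat p_x(A)-\hat p_y(A)\ge3/8$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:resets}
Let $R_j$ be the number of resets made by Rule~$j$. Then
\[R_3\le16D/\delta\qquad\text{and}\qquad 2R_2\le64D+n+(R-R_2).\]
\end{lemma}
\begin{proof}
Suppose that Rule~3 resets a ball of $b>(1+\delta)k$ vertices. The ball has diameter at most $2\rho_{L+1}=1/4$. By Lemma~\ref{lem:together}, at most $k$ of its vertices are not spoiled. So at least $b-k\ge\delta b/2$ of them are spoiled, and at least $\delta b/16$ dirty mass is destroyed. This gives the first bound.

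For the second bound, call a tag \emph{strong} if its clean mass, summed over all shares, is at least $1/64$. Otherwise call it \emph{weak}. Suppose that Rule~2 resets $x$, and let $m\ge1/2$ be the weight of the free share of $x$. Then
\[
\sum_w\min(m\,p_x(w),t)\ge m\,\theta(p_x)>\frac1{16}.
\]
The $k$ vertices on the offline server of $x$ own total mass $k$. By Fact~\ref{fact:home}, this server is therefore the home of at most $64k$ strong tags, and $x$ owns clean mass of no other strong tag. These tags contribute at most $64kt=1/64$ to the sum above. Hence the reset destroys more than $3/64$ of a unit of mass that is either dirty or belongs to weak tags.

The clean mass of a tag never increases. So at most $1/64$ of it is destroyed while the tag is weak. There are $n+R$ tags in all, and thus $3R_2/64\le D+(n+R)/64$. Rearranging gives the second bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:label}]
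At the end of a step no rule applies. By Lemma~\ref{lem:structure}(i), each class lies in a ball of radius $28\rho_L\le\rho_{L+1}$ around any of its vertices. So it has at most $(1+\delta)k$ vertices. Since $R=R_2+R_3$, Lemmas~\ref{lem:dirty} and~\ref{lem:resets} give $R=O(n+\Opt/(\alpha\delta))$. Now apply Lemma~\ref{lem:cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}]
Run $\cS$ with $\delta=\epsilon/2$, and place its classes by Lemma~\ref{lem:greedy}. Only split requests can incur a cost. The total cost is therefore at most
\[F+O(\alpha M/\delta)=O(k/\epsilon^2)\cdot\Opt+O(\alpha kn/\epsilon).\qedhere\]
\end{proof}

\section{Augmentation Below Two}\label{sec:below}

In this section we prove Theorem~\ref{thm:below}.

\paragraph{High-Level Description.}
With little augmentation, it is not enough that each class is small. The classes must also fit on the $\ell$ servers. Call a labeling \emph{packable} if its classes can be assigned to the servers so that all loads are at most $(1+\delta)k$. We will see that an unpackable labeling implies the presence of $\Omega(\delta k)$ dirty mass. We can then afford to reset all $n$ vertices, at the price of a factor $\ell$ in the competitive ratio.

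\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}\small
\textbf{Algorithm $\cT$}

\smallskip
Run Algorithm $\cS$ with one more rule in Step~c, which comes after Rules~1--3.

\smallskip
\textbf{Rule 4.} If the current labeling is not packable, reset every vertex.
\end{minipage}}

\subsection{Analysis}

\begin{lemma}\label{lem:T}
Algorithm $\cT$ maintains a packable labeling, and $F+\alpha M=O(k\ell/\delta)\cdot\Opt+O(\alpha kn)$.
\end{lemma}
\begin{proof}
We first check that Step~c still terminates, using the terminology of Lemma~\ref{lem:stop}. Suppose that all vertices are fresh and Rule~1 does not apply. Then there is no strand, since a fresh root would be at distance at least $1-t$ from its deposit. So all classes are singletons, and the labeling is packable. Hence each execution of Rule~4 also increases the number of fresh vertices, and the loop ends with a packable labeling. The proofs of Lemmas~\ref{lem:structure}--\ref{lem:resets} apply to $\cT$ without change.

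Consider an execution of Rule~4. Rules~1 and~2 do not apply, so by Lemmas~\ref{lem:structure}(i) and~\ref{lem:together}, the unspoiled vertices of any class share an offline server. Assign each class to that server, or arbitrarily if all its vertices are spoiled. Each server receives at most $k$ unspoiled vertices. As the labeling is not packable, more than $\delta k$ vertices are spoiled. The $n$ resets thus destroy at least $\delta k/8$ dirty mass.

It follows that $R_4\le8\ell D/\delta$. Since $R=R_2+R_3+R_4$, Lemmas~\ref{lem:dirty} and~\ref{lem:resets} give $R=O(n+\ell\cdot\Opt/(\alpha\delta))$. Lemma~\ref{lem:cost} completes the proof.
\end{proof}

To follow the labeling with few migrations, we use a standard property of integer programs, which goes back to Graver~\cite{Graver}. We include the short proof.

\begin{fact}\label{fact:ilp}
For every integer matrix $A$ there is a constant $C_A$ with the following property. For all nonnegative integer vectors $x,y$ there is a nonnegative integer vector $x'$ with $Ax'=Ay$ and $\|x'-x\|_1\le C_A\|Ay-Ax\|_1$.
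\end{fact}
\begin{proof}
Consider the lattice of vectors $(z,Az)$ with $z$ integral. Write $f\sqsubseteq h$ if each coordinate of $f$ lies between $0$ and the corresponding coordinate of $h$. By Dickson's lemma, the nonzero lattice vectors have finitely many $\sqsubseteq$-minimal elements. Let $C_A$ bound their $\ell_1$ norms.

By repeated subtraction, $h=(y-x,Ay-Ax)$ is a sum of minimal elements $(z,Az)\sqsubseteq h$. There is no cancellation in this sum, so at most $\|Ay-Ax\|_1$ summands have $Az\ne0$. Obtain $x'$ by adding the vectors $z$ of these summands to $x$. Then $Ax'=Ay$, and each coordinate of $x'$ lies between those of $x$ and $y$.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $1/\delta\ge7$ be an integer. Suppose that an online labeling is always packable and makes $M$ label changes. Then one can keep each class on a single server, online, with augmentation $1+7\delta$ and $O_\delta(M)$ migrations.
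\end{lemma}
\begin{proof}
As in Lemma~\ref{lem:greedy}, labels are assigned to servers, and a vertex follows its label. This accounts for at most $M$ migrations.

Let $\gamma=\delta^2k$. For each label we store a \emph{recorded size}, which is initially the size of its class (zero for an unused label). After the label changes of a step, we \emph{update} the recorded size to the true size wherever the two differ by more than $\gamma$. There are at most $2M/\gamma$ updates in total. A label is \emph{big} if its recorded size $r$ is at least $\delta k$, and its \emph{type} is then $i=\lfloor r/\gamma\rfloor$. We have $1/\delta\le i\le2/\delta^2$, and the true size lies in $[(i-1)\gamma,(i+2)\gamma]$. All other labels are \emph{small}, and their classes have at most $2\delta k$ vertices.

\emph{Big labels.} A \emph{configuration} is a multiset of types with $\sum(i-1)\delta^2\le1+\delta$. It has at most $2/\delta$ elements, and the set of configurations depends only on $\delta$. We maintain the invariant that the big labels on each server form a configuration. Their total size is then at most $(1+\delta)k+3\gamma\cdot2/\delta=(1+7\delta)k$. The invariant holds initially.

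Let $x$ be the vector that counts the servers with each configuration. Let $A$ be the matrix for which $Ax$ lists the number of servers and the number of big labels of each type. Suppose that a step makes $U$ updates, so that the required value of $Ax$ changes by at most $2U$ in $\ell_1$ norm. Since the new labeling is packable, the new value is attained by a nonnegative integer vector. Fact~\ref{fact:ilp} gives such a vector $x'$ with $\|x'-x\|_1\le2C_AU$.

We realize $x'$ by changing the configurations of at most $2C_AU$ servers. On the other servers, the big labels that were not updated stay in place. All remaining big labels fill the remaining slots according to their types. This takes $O_\delta(kU)$ migrations in the step, and hence $O_\delta(kM/\gamma)=O_\delta(M)$ in total.

\emph{Small labels.} At the end of the step, as long as some server has load above $(1+7\delta)k$, it holds a nonempty small class. Move this class to a server of load at most $k$. The move lowers the sum of $(\text{load}-(1+2\delta)k)_+$ over the servers by exactly the size of the class. This sum is initially zero, and every other migration raises it by at most $1$. So the small classes at most double the number of migrations.
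\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Run $\cT$ with $\delta=1/\lceil7/\epsilon\rceil$, and place its classes by Lemma~\ref{lem:pack}. By Lemma~\ref{lem:T}, the total cost is at most $F+O_\delta(\alpha M)=O_\delta(k\ell)\cdot\Opt+O_\delta(\alpha kn)$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

In this section we prove Theorem~\ref{thm:lb}. We use the averaging argument of Avin et al.~\cite{ABLPS} in the following form. A placement \emph{cuts} an edge if it separates its endpoints.

\begin{lemma}\label{lem:avg}
Let $G$ be a graph on $V$ such that every placement with loads at most $\beta k$ cuts an edge of $G$. Suppose that there are $N$ exact placements that cut pairwise disjoint sets of edges. Then every deterministic algorithm with augmentation $\beta$ has competitive ratio at least $N$.
\end{lemma}
\begin{proof}
For $T$ steps, request an edge of $G$ that the current online placement cuts. In each step the algorithm pays for the request or migrates a vertex, so its cost is at least $T$. Now consider the $N$ offline solutions that move to one of the given placements and stay there. Each request is paid for by at most one of them, so $\Opt\le T/N+\alpha n$. Let $T$ tend to infinity.
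\end{proof}

If $G$ is a cycle through all vertices, its $k$ partitions into arcs of $k$ vertices cut disjoint sets of edges. This recovers the lower bound of $k$ from~\cite{ABLPS} for every $\beta<\ell$, and shows that Theorem~\ref{thm:above} is tight. For $\beta<2$, we can force the algorithm to cut one of $\ell+1$ components, and let the offline solution choose both a component and the places at which to cut it.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If $\ell<16/(2-\beta)$, the claim follows from the bound $k$. So assume that $\ell\ge16/(2-\beta)$. Let
\[h=\lfloor(2-\beta)k/4\rfloor\ge1\qquad\text{and}\qquad q=\lfloor k/h\rfloor .\]
Then $h\ge(2-\beta)k/8$ and $4\le q\le8/(2-\beta)\le\ell/2$. Write $k=h_1+\cdots+h_q$ with integers $h\le h_j<2h$.

The graph $G$ is the disjoint union of $q$ paths, the $j$th of which has $k-h_j$ vertices, and $\ell-q+1$ cycles with $k$ vertices each. It has $k\ell$ vertices and $\ell+1$ components. Each component has more than $k-2h\ge\beta k/2$ vertices, so no two components fit on one server. Thus every placement with loads at most $\beta k$ cuts an edge.

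Fix an orientation and a starting vertex on each cycle. Choose a cycle and an offset $r\in\{0,\ldots,h-1\}$. Beginning $r$ positions after the starting vertex, split the cycle into consecutive arcs with $h_1,\ldots,h_q$ vertices. Put the $j$th arc and the $j$th path together on one server, and give each of the other $\ell-q$ cycles its own server. This placement is exact, and it cuts only the $q$ edges between the arcs. Every arc has at least $h$ vertices, so different choices of cycle and offset cut disjoint sets of edges. Lemma~\ref{lem:avg} applies with $N=(\ell-q+1)h\ge(2-\beta)k\ell/16$.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have determined the deterministic competitive ratio of online balanced repartitioning, up to a constant factor, for every fixed augmentation $\beta>1$ other than $2$ and all sufficiently large $k$. The ratio drops from $\Theta(k\ell)$ to $\Theta(k)$ as $\beta$ passes $2$. Some questions remain.
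\begin{itemize}
\item For augmentation exactly $2$ and $\ell\ge3$, our bounds are $\Omega(k)$ and $O(k\ell)$.
\item We do not know the right dependence on $\epsilon$, or whether the same ratios can be achieved without an additive term.
\end{itemize}

\end{document}
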